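\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bA}{\mathbf{A}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title{A short proof of Imai's formula for the ramification jumps\\
of extensions of maximal nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imai expressed the upper ramification jumps of certain Galois extensions of
maximal nilpotency class and degree $\leq p^{p+1}$, over a local field of
characteristic $p$, in terms of a defining equation. We give a short proof of
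this formula. The analysis of leading coefficients in the original proof is
replaced by a lower bound that comes from the Galois action. We also show that
in one boundary case the original statement needs a hypothesis that its proof
uses implicitly, and we determine exactly when the formula holds without it.
\end{abstract}

\section{Introduction}

Throughout, $K$ is a field of characteristic $p>0$, complete for a discrete
valuation $v_K$, with perfect residue field $k$. Given equations for a finite
Galois extension of $K$, one would like to read off its upper ramification
jumps. For $x^p-x=a$, where $a$ has a pole of order prime to $p$, the only jump
is the order of the pole. Witt vectors extend this rule to abelian
$p$-extensions; see Brylinski \cite{Br}.

Imai \cite[Theorem 4.3]{Im} found such a rule for the non-abelian groups
$G(n,\Fp)=\Fp^n\rtimes\mathbb{Z}/p\mathbb{Z}$, $2\leq n\leq p$, where the
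generator acts by one Jordan block. It expresses the jumps
$r_2<\cdots<r_n$ through the valuations of differential forms
$\omega_1,\ldots,\omega_n$ attached to a defining equation. Our purpose is to
give a simpler proof of this result, which is Theorem \ref{main} below. We use
only Artin--Schreier theory and the basic properties of ramification groups in
\cite[IV]{Se}. No result of \cite{Im} is assumed.

The statement needs one correction. In \cite{Im}, a condition on leading
coefficients is imposed only if $n<p$, and the formula for $r_j$ is deduced from
that for $r_n$ by replacing $n$ with $j$. When $j<n=p$, this step needs the
condition too, and without it the formula can be false (Example \ref{counter}).
Theorem \ref{main} covers every case of the original statement in which the
formula is true (Remark \ref{sharp}).

We know of no earlier proof for general $n$ other than Imai's. Among related
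results, Abrashkin \cite{Ab1,Ab2} describes the ramification filtration in
nilpotency class less than $p$ by means of Lie algebras. Elder \cite{El}
determines the jumps for non-abelian groups of order $p^3$, which include
$G(2,\Fp)$. M\"uller \cite{Mu} counts extensions by discriminant for transitive
subgroups of the wreath product $G(p,\Fp)$. In \cite{Im2}, Imai treats
unitriangular groups by a method modelled on Abrashkin's, and obtains a formula
of a different shape. Gundlach and Seguin \cite{GS} apply \cite{Im} to count
dihedral extensions in characteristic $2$.

There are three sections after this one. Section \ref{prelim} rewrites the
defining equation as $n$ Artin--Schreier equations $x^p-x=c_j$ over a cyclic
extension $L/K$ of degree $p$, whose jump we call $m_a$. Section \ref{filt}
contains two lemmas on conductors. Section \ref{calc} proves the theorem, which
amounts to saying that the conductor $m'_j$ of $c_j$ is
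\[
 m'_j=\max(D,B),\qquad D=-v_L(dc_j),\quad B=(j-1)m_a+m_1,
\]
where $m_1$ is the pole order of $c_1$ as an element of $K$. This reduction, the
calculation of $D$, and the comparison of a conductor with a differential follow
\cite[Lemmas 2.9, 4.4 and 4.5]{Im}.

The difficult point in \cite{Im} is the term $B$. There it comes from finding the
leading coefficients of all the $c_i$, and then excluding a cancellation when
$D=B$. We use two observations instead. First, if the pole of $c_j$ is bounded in
terms of the $\omega_i$, one sees at once that $m'_j=D$ for $D>B$, and that
$m'_j\leq B$ otherwise. Second, a generator $\tau$ of $\Gal(L/K)$ satisfies
$(\tau-1)c_j=c_{j-1}$, and $\tau-1$ lowers pole orders by at least $m_a$. Hence
$m'_j\geq (j-1)m_a+m'_1$, which supplies the opposite inequality. This removes
the induction of \cite[Lemma 2.10]{Im}, the identity of \cite[Lemma 2.11]{Im},
the maps on graded pieces in \cite[\S 3]{Im}, the calculations of
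\cite[Proposition 4.6]{Im}, and the final cancellation argument.

The estimate for $\tau-1$ is classical. So is the description of such extensions
by cyclic modules over $\Fp[\tau]$; see Waterhouse \cite{Wa} and Schultz
\cite{Sc}. Sharifi \cite{Sh} used Galois module structure to determine
conductors of Kummer extensions. Our contribution is the observation that this
estimate suffices for the lower bound in Imai's formula.

\section{Preliminaries}\label{prelim}

Fix $2\leq n\leq p$. We write $P(x)=x^p-x$, and $F$ for the map raising each
entry of a matrix to the $p$-th power. As in \cite{Im}, the entries of a column
vector $y={}^t(y_n,\ldots,y_1)$ are numbered from the bottom. Let $A$ be the
$n\times n$ matrix with $(Ay)_1=0$ and $(Ay)_j=y_{j-1}$ for $j\geq2$. Put
$\bA(x)=\sum_{i=0}^{n-1}\binom{x}{i}A^i$, so that
\begin{equation}\label{entries}
 (\bA(x)y)_j=\sum_{i=1}^j\binom{x}{j-i}y_i .
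\end{equation}
For $i<p$, the polynomial $\binom{x}{i}$ lies in $\Fp[x]$ and has degree $i$.
Thus $F(\bA(x))=\bA(x^p)$, and Vandermonde's identity gives
$\bA(x+x')=\bA(x)\bA(x')$.

For a field $E$ of characteristic $p$, the matrices
\[
 g(x,y)=\begin{pmatrix}\bA(x)&y\\0&1\end{pmatrix}\qquad(x\in E,\ y\in E^n)
\]
form a group $G(n,E)$. The commutator of $g(1,0)$ and $g(0,y)$ is $g(0,Ay)$, so
the descending central series $G(n,\Fp)\supset Z_1\supset\cdots\supset Z_n=\{1\}$
is given by $Z_j=\{g(0,y)\mid y_1=\cdots=y_j=0\}$.

\begin{defi}
Let $M_n/K$ be a Galois extension with group isomorphic to $G(n,\Fp)$, and let
$M_j$ be the fixed field of $Z_j$. A pair $(a,b)\in K\times K^n$ \emph{defines}
$M_n/K$ if $M_n$ is generated over $K$ by the entries of a solution
$Y=g(\alpha,\beta)$ of
\begin{equation}\label{defeq}
 F(Y)=g(a,b)\,Y .
\end{equation}
In this case we put
\[
 L=K(\alpha),\qquad \gamma=\bA(-\alpha)\beta,\qquad c=\bA(-\alpha^p)b\in L^n .
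\]
\end{defi}

\begin{lemm}\label{tower}
We have $P(\alpha)=a$ and $[L:K]=p$. For $1\leq j\leq n$, we have
$P(\gamma_j)=c_j$, and $M_j=L(\gamma_1,\ldots,\gamma_j)$ has degree $p^j$ over $L$.
\end{lemm}

\begin{proof}
Equation \eqref{defeq} says that $\alpha^p=\alpha+a$ and $F(\beta)=\bA(a)\beta+b$.
Multiplying the second equality by $\bA(-\alpha^p)$ gives $F(\gamma)=\gamma+c$.

For $\sigma\in\Gal(M_n/K)$, the matrix $Y^{-1}\sigma(Y)=g(x_\sigma,y_\sigma)$ is
fixed by $F$. This defines an injective homomorphism $\Gal(M_n/K)\to G(n,\Fp)$,
which is bijective because the orders agree. We have
$\sigma\alpha=\alpha+x_\sigma$, and $\sigma\gamma=\gamma+y_\sigma$ if
$x_\sigma=0$. Hence the stabilizer of $\alpha$ has index $p$, and that of
$\alpha,\gamma_1,\ldots,\gamma_j$ is $Z_j$.
\end{proof}

\section{Filtrations}\label{filt}

Let $E=k((t))$ be $K$ or a finite totally ramified separable extension of $K$,
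with normalized valuation $v_E$ and valuation ideal $\mathfrak{m}_E$. On
$\Omega^1_{E/k}=E\,dt$ we use the logarithmic valuation $v_E(x\,dt/t)=v_E(x)$,
which is independent of $t$. Termwise differentiation shows that
\begin{equation}\label{exact}
 v_E(dx)=v_E(x)\ \text{ if }p\nmid v_E(x),\qquad
 p\nmid v_E(dx)\ \text{ if }dx\neq0 .
\end{equation}
The \emph{conductor} $\sw_E(x)$ of $x\in E$ is the least integer $s\geq0$ such
that $x\in\mathfrak{m}_E^{-s}+P(E)$. Let $\chi_x$ be the $\Fp$-valued Galois
character $\sigma\mapsto\sigma\xi-\xi$, where $P(\xi)=x$. We use two classical
facts.

\begin{enumerate}
\item[(R1)] (\cite{Ha}; \cite[IV, \S2, Exercise 5]{Se}.) If $-v_E(x)$ is positive
and prime to $p$, it equals $\sw_E(x)$. If $\sw_E(x)=0$, then $E(\xi)/E$ is
unramified. Otherwise $\sw_E(x)$ is prime to $p$, and $E(\xi)/E$ is totally
ramified of degree $p$ with unique jump $\sw_E(x)$ in both numberings. Thus, for
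$q>0$, the character $\chi_x$ kills the $q$-th upper ramification group if and
only if $\sw_E(x)<q$.
\item[(R2)] (\cite[IV, Propositions 2, 14 and 15]{Se}.) Let $M\supset L$ be finite
Galois extensions of $K$, and put $G=\Gal(M/K)$ and $H=\Gal(M/L)$. Then
$(G/H)^q=G^qH/H$ and $G^q\cap H=H^{\psi(q)}$, where $\psi$ is the Herbrand
function of $L/K$.
\end{enumerate}

\begin{lemm}\label{diff}
Let $x\in E$ and $\lambda\geq0$ satisfy $-v_E(x)\leq p\lambda$. If
$-v_E(dx)>\lambda$, then $\sw_E(x)=-v_E(dx)$. Otherwise $\sw_E(x)\leq\lambda$.
\end{lemm}

\begin{proof}
As $k$ is perfect, we can write $x=x'+z^p$, where $x'$ is the sum of the terms of
$x$ with exponent prime to $p$. Then $v_E(x')=v_E(dx)$, $-v_E(z)\leq\lambda$, and
$x\equiv x'+z$ modulo $P(E)$. In the first case, $x'+z$ has a pole of order
$-v_E(dx)$, which is prime to $p$. In the second, $-v_E(x'+z)\leq\lambda$.
\end{proof}

Now let $L=K(\alpha)$ with $P(\alpha)=a\in K$, and suppose that $m_a=-v_K(a)$ is
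positive and prime to $p$. By (R1), $v_L(\alpha)=-m_a$, and the Herbrand function
of $L/K$ is
\begin{equation}\label{psi}
 \psi(q)=\max(q,\ pq-(p-1)m_a).
\end{equation}

\begin{lemm}\label{cyclic}
\begin{enumerate}[(a)]
\item For $\eta\in\Omega^1_{K/k}$, we have $-v_L(\eta)=-pv_K(\eta)-(p-1)m_a$.
\item For $\tau\in\Gal(L/K)$ and $x\in L$, we have $v_L(\tau x-x)\geq v_L(x)+m_a$.
Consequently, $\sw_L(\tau x-x)\leq\max(\sw_L(x)-m_a,\,0)$.
\item Let $x\in K$ and $s>0$. If $\sw_K(x+ua)\geq s$ for all $u\in\Fp$, then
$\sw_L(x)\geq s$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Since $da=-d\alpha$, we have $v_K(da)=v_L(da)=-m_a$ by \eqref{exact}. Write
$\eta=x\,da$ with $x\in K$, and use $v_L(x)=pv_K(x)$.

(b) Let $\pi$ be a uniformizer of $L$. The jump of $L/K$ is $m_a$, so
$\tau(\pi)/\pi$ and all its integer powers lie in $1+\mathfrak{m}_L^{m_a}$.
Expanding $x$ in $k((\pi))$ gives the first inequality. The second follows
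because $\tau-1$ preserves $P(L)$.

(c) Let $P(\xi)=x$, $G=\Gal(L(\xi)/K)\simeq\Fp^2$, and $H=\Gal(L(\xi)/L)$. A
character of $G$ that is non-trivial on $H$ is a non-zero multiple of some
$\chi_{x+ua}$, so it is non-trivial on $G^s$ by (R1). Hence $H\subset G^s$, and
$H^{\psi(s)}=H$ by (R2). Therefore $\sw_L(x)\geq\psi(s)\geq s$.
\end{proof}

\section{Calculation of the Ramification Groups}\label{calc}

From now on $M_n/K$ is totally ramified, and $r_j$ denotes the largest upper
ramification jump of $M_j/K$. For a defining pair $(a,b)$, put $m_a=-v_K(a)$ and
$m_i=-v_K(b_i)$, with $v_K(0)=+\infty$. We consider the following conditions.
The last one depends on an index $j$.
\begin{enumerate}
\item[(i)] The integers $m_a$ and $m_1$ are positive and not divisible by $p$.
\item[(ii)] No $m_i$ is a positive multiple of $p$.
\item[(iii)$_j$] If $j<p$ and $m_a=m_1$, the leading coefficients of $a$ and $b_1$
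are linearly independent over $\Fp$.
\end{enumerate}
The hypotheses in \cite{Im} are (i), (ii) and (iii)$_n$. They can always be
arranged, by \cite[Lemma 4.2]{Im}. The proof of the theorem does not use this
fact, but we include an argument, with the same substitutions, for completeness.

\begin{lemm}\label{exist}
Some pair defining $M_n/K$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}$_n$.
\end{lemm}

\begin{proof}
Fix an isomorphism $\sigma\mapsto g(x_\sigma,y_\sigma)$ from $\Gal(M_n/K)$ to
$G(n,\Fp)$. By the additive Hilbert 90, $x_\sigma=\sigma\alpha-\alpha$ for some
$\alpha\in M_n$. By (R1), after adding an element of $K$ to $\alpha$, the element
$a=P(\alpha)$ is as in (i). Likewise, the cocycle
$\sigma\mapsto\bA(\alpha)y_\sigma$ equals $\sigma\beta-\beta$ for some
$\beta\in M_n^n$. Then $Y=g(\alpha,\beta)$ satisfies
$\sigma Y=Yg(x_\sigma,y_\sigma)$, so $F(Y)Y^{-1}=g(a,b)$ gives a defining pair.

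Adding $z\in K^n$ to $\beta$ adds $F(z)-\bA(a)z$ to $b$. The $i$-th entry of this
vector is $P(z_i)$ plus a function of $z_1,\ldots,z_{i-1}$. Choosing the $z_i$ in
turn, we can make $m_i\leq\sw_K(b_i)$ for all $i$. This gives (ii), and also (i),
since $K(\gamma_1)/K$ is ramified and $P(\gamma_1)=b_1$.

If (iii)$_n$ fails, then $n<p$ and $-v_K(b_1-ua)<m_a$ for some $u\in\Fp$. Put
$\mathbf{v}(x)={}^t\bigl(\binom{x}{n},\ldots,\binom{x}{1}\bigr)$. Vandermonde's
identity gives $F(\mathbf{v}(\alpha))=\bA(a)\mathbf{v}(\alpha)+\mathbf{v}(a)$.
So we may replace $(\beta,b)$ by $(\beta-u\mathbf{v}(\alpha),\,b-u\mathbf{v}(a))$.
Repeating the previous step, we obtain (i), (ii) and $m_1<m_a$.
\end{proof}

\begin{theo}\label{main}
Suppose that the totally ramified extension $M_n/K$ is defined by a pair $(a,b)$
satisfying {\rm(i)} and {\rm(ii)}. Put $\omega=\bA(-a)\,db\in(\Omega^1_{K/k})^n$.
For every $2\leq j\leq n$ such that {\rm(iii)}$_j$ holds,
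\begin{equation}\label{formula}
 r_j=\max\left(\max_{1\leq i\leq j}\left(\frac{j-i}{p}\,m_a-v_K(\omega_i)\right),\
 \frac{(j+p-2)m_a+m_1}{p}\right).
\end{equation}
Condition {\rm(iii)}$_j$ is not needed if the first argument of the outer maximum
is strictly larger than the second.
\end{theo}

We keep such a pair $(a,b)$ and prove two lemmas first. Put $m'_j=\sw_L(c_j)$.
The first lemma contains the lower bound, and shows that the $r_j$ determine the
filtration beyond $r_1$.

\begin{lemm}\label{lower}
\begin{enumerate}[(a)]
\item We have $m'_1>0$, and $m'_j\geq m'_{j-1}+m_a$ for $2\leq j\leq n$.
\item We have $\psi(r_1)=\max(m_a,m'_1)$, and $\psi(r_j)=m'_j$ for $j\geq2$. In
particular, $m_a\leq r_1<\cdots<r_n$.
\item For $q>r_1$, we have $\Gal(M_n/K)^q=\Gal(M_n/M_j)$, where $j$ is the largest
index with $r_j<q$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Each $L(\gamma_j)/L$ is totally ramified of degree $p$ by Lemma \ref{tower},
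so every $m'_j$ is positive. Let $\tau\in\Gal(L/K)$ send $\alpha$ to $\alpha-1$.
Then $\tau c=\bA(1-\alpha^p)b=(1+A)c$, that is,
\begin{equation}\label{shift}
 \tau c_j-c_j=c_{j-1}\qquad(2\leq j\leq n).
\end{equation}
Now apply Lemma \ref{cyclic}(b).

(b) Let $G=\Gal(M_j/K)$, $H=\Gal(M_j/L)$ and $q>0$. By (R2), $G^q\subset H$ if and
only if $q>m_a$, and in that case $G^q=H^{\psi(q)}$. The characters
$\chi_{c_1},\ldots,\chi_{c_j}$ form a basis of the dual of $H$, and their
conductors increase by (a). Since $\psi(m_a)=m_a$, it follows from (R1) that
$G^q$ is trivial if and only if $\psi(q)>\max(m_a,m'_j)$. Finally, $m'_j>m_a$ for
$j\geq2$ by (a).

(c) Take $G$ and $H$ as in (b), for $M_n$. The $m'_i$ are distinct, so the
characters killing $G^q=H^{\psi(q)}$ are spanned by the $\chi_{c_i}$ with
$m'_i<\psi(q)$. By (b), these are $\chi_{c_1},\ldots,\chi_{c_j}$.
\end{proof}

Fix $2\leq j\leq n$, write $w_i=-v_K(\omega_i)$, and put
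\[
 D=-v_L(dc_j),\qquad B=(j-1)m_a+m_1,\qquad
 \lambda=\max_{1\leq i\leq j}\bigl((j-i)m_a+w_i\bigr).
\]
As $\omega_1=db_1$, we have $w_1=m_1$. So $B$ is the term $i=1$ in $\lambda$, and
$B\leq\lambda$.

\begin{lemm}\label{upper}
\begin{enumerate}[(a)]
\item We have $D=\max_{1\leq i\leq j}\bigl((j-i)m_a+pw_i-(p-1)m_a\bigr)$.
\item We have $-v_L(c_j)\leq p\lambda$.
\item Either $\lambda=B$ or $B<\lambda<D$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The entries of $\bA(-\alpha^p)$ are $p$-th powers, so
$dc=\bA(-\alpha^p)\,db=\bA(-\alpha)\omega$. Thus
$dc_j=\sum_{i=1}^j\binom{-\alpha}{j-i}\omega_i$. By Lemma \ref{cyclic}(a), the
$i$-th term, if non-zero, has pole order $(j-i)m_a+pw_i-(p-1)m_a$. These numbers
are distinct modulo $p$, because $j\leq p$ and $p\nmid m_a$.

(b) By \eqref{entries}, it is enough to show that $(j-i)m_a+m_i\leq\lambda$ for
$i\leq j$. If $m_i\leq0$, the left side is less than $B$. If $m_i>0$, then
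$p\nmid m_i$, and $db=\bA(a)\omega$ gives
\[
 m_i=-v_K(db_i)\leq\max_{1\leq l\leq i}\bigl((i-l)m_a+w_l\bigr)\leq\lambda-(j-i)m_a .
\]

(c) Suppose that $\lambda=(j-i)m_a+w_i>B$. Then $i\geq2$ and
$w_i>(i-1)m_a+m_1>m_a$. By (a), $D\geq\lambda+(p-1)(w_i-m_a)>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper}(a), the increasing map $q\mapsto pq-(p-1)m_a$ sends the two
arguments of the outer maximum in \eqref{formula} to $D$ and $B$. By
Lemma \ref{lower}(b) and \eqref{psi}, it sends $r_j$ to $m'_j$. So we must prove
that $m'_j=\max(D,B)$. Lemma \ref{upper}(b) allows us to apply Lemma \ref{diff}
to $c_j$ and $\lambda$.

Suppose that $D>B$. Then $D>\lambda$ by Lemma \ref{upper}(c), and
Lemma \ref{diff} gives $m'_j=D$. This case does not use (iii)$_j$.

Suppose that $D\leq B$. Then $\lambda=B$ by Lemma \ref{upper}(c), so
Lemmas \ref{lower}(a) and \ref{diff} give
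\begin{equation}\label{squeeze}
 (j-1)m_a+m'_1\ \leq\ m'_j\ \leq\ B=(j-1)m_a+m_1 .
\end{equation}
It remains to see that $m'_1=\sw_L(b_1)$ is at least $m_1$. By
Lemma \ref{cyclic}(c), (R1) and (i), it suffices that $b_1+ua$ have pole order
$\max(m_1,m_a)$ for all $u\in\Fp^\times$. This is clear if $m_a\neq m_1$. If
$m_a=m_1$, the term $i=1$ in Lemma \ref{upper}(a) equals $jm_a=B$, so $D=jm_a$.
Since $p\nmid D$ by \eqref{exact}, we have $j<p$, and (iii)$_j$ gives what we need.
\end{proof}

\begin{rema}\label{sharp}
In \cite[Theorem 4.3]{Im}, formula \eqref{formula} is asserted for all
$2\leq j\leq n$ under (i), (ii) and (iii)$_n$. The conditions (iii)$_n$ and
(iii)$_j$ are identical unless $j<n=p$. So the only case not covered by
Theorem \ref{main} is that in which $j<n=p$, condition (iii)$_j$ fails, and
$D\leq B$. In this case \eqref{formula} is always false.

Indeed, we then have $m_1=m_a$, and \eqref{formula} would say that $m'_j=jm_a$.
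Then $c_j\equiv\varepsilon\alpha^j+e$ modulo $P(L)$, with $\varepsilon\in k^\times$
and $-v_L(e)<jm_a$. Apply $(\tau-1)^{j-1}$. By \eqref{shift} and
Lemma \ref{cyclic}(b), $b_1\equiv\pm j!\,\varepsilon\alpha+e'$ with
$-v_L(e')<m_a$, so $m'_1=m_a$. On the other hand, $-v_K(b_1-ua)\leq m_a-1$ for
some $u\in\Fp$. Lemma \ref{cyclic}(a) and Lemma \ref{diff}, with $m_a-1$ in place
of $\lambda$, give $m'_1=\sw_L(b_1-ua)\leq m_a-1$, a contradiction.

One can still compute $r_j$ in this case. Apply Lemma \ref{exist} and
Theorem \ref{main} to $M_j/K$, whose Galois group is $G(j,\Fp)$.
\end{rema}

\begin{exam}\label{counter}
We check directly that the exceptional case occurs. Let $p=n=3$, $K=k((t))$, and
\[
 a=t^{-4},\qquad b_1=t^{-4}+t^{-1},\qquad b_2=-ab_1,\qquad b_3=0 .
\]
A solution of \eqref{defeq} generates a Galois extension whose group embeds in
$G(3,\mathbb{F}_3)$, as in the proof of Lemma \ref{tower}. The subfield
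$K(\alpha,\gamma_1)$ is totally ramified of degree $9$. So the inertia group
surjects onto the abelianization of the $3$-group $G(3,\mathbb{F}_3)$, and is
therefore the whole group. Conditions (i), (ii) and (iii)$_3$ hold. We have
$w_1=4$ and $\omega_2=db_2-a\,db_1=0$, so for $j=2$ the right side of
\eqref{formula} is $16/3$.

However, $c_2=(a-\alpha)b_1=P(\alpha^2)+x$ with $x=(a-\alpha)t^{-1}$. Here
$-v_L(x)=15$, and $dx=\alpha t^{-1}\,dt/t$ has $-v_L(dx)=-1$. Lemma \ref{diff}
gives $m'_2\leq5$, and Lemma \ref{lower}(a) gives $m'_2\geq5$. Hence $r_2=13/3$.
\end{exam}

\end{document}
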